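\documentclass[oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand\si{\sigma}
\newcommand\al{\alpha}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\Bbbk}
\newcommand\fp{\mathfrak{p}}
\newcommand\Ed{E^{\downarrow}}
\newcommand\Eu{E^{\uparrow}}

\begin{document}
\title[Twisted generalized Weyl algebras without regularity]{Consistency and Nontriviality of Twisted Generalized Weyl Algebras without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted generalized Weyl algebra $A$ of degree $n$ is built from a ring $R$, commuting automorphisms $\si_i$, central elements $t_i$ and scalars $\mu_{ij}$. Futorny and Hartwig determined when $R$ embeds in $A$, provided that no $t_i$ is a zero-divisor. Their conditions turn out to be neither necessary nor sufficient in general.

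We solve the problem for arbitrary data: $R$ embeds in $A$ if and only if one explicit identity holds for each subset of $\{1,\dots,n\}$ with at least two elements. None of these $2^n-n-1$ identities can be omitted. We also give explicit generators for the kernel of $R\to A$, and a necessary and sufficient condition for $A$ to be nonzero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring $\K$, a $\K$-algebra $R$, commuting automorphisms $\si_1,\dots,\si_n$ of $R$, central elements $t_1,\dots,t_n\in R$ and units $\mu_{ij}\in\K^\times$ for $i\ne j$. From this input Mazorchuk and Turowska \cite{MT99,MT02} constructed a $\Z^n$-graded ring $A=\mathcal A_\mu(R,\si,t)$, the \emph{twisted generalized Weyl (TGW) algebra}, extending Bavula's generalized Weyl algebras \cite{B}. It comes with a homomorphism $\rho:R\to A$, and the datum is called \emph{$\mu$-consistent} when $\rho$ is injective. This can fail, and $A$ can even be zero.

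Futorny and Hartwig \cite[Theorem A]{FH} proved that, \emph{if every $t_i$ is regular}, then $\mu$-consistency is equivalent to the relations
\begin{alignat}{2}
\label{eq:bin}
\si_i\si_j(t_it_j)&=\mu_{ij}\mu_{ji}\,\si_i(t_i)\si_j(t_j), &\qquad& i\ne j,\\
\label{eq:ter}
t_k\,\si_i\si_j(t_k)&=\si_i(t_k)\si_j(t_k), && i,j,k\text{ distinct}.
\end{alignat}
The first of these goes back to \cite{MT99,MT02}. Their solutions over polynomial rings were studied in \cite{HR15,HR19}. The proof in \cite{FH} inverts the $t_i$ and applies the diamond lemma, so regularity is essential to it. Hartwig and Serganova \cite[\S1.3.6]{HS15} recorded that no necessary and sufficient conditions were known for non-regular data. They later found many consistent non-regular examples, related to Weyl--Clifford superalgebras and to $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$ \cite{HS18}. To our knowledge the general problem has remained open.

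Our main result solves it. For $S\subseteq[n]=\{1,\dots,n\}$ put $\si_S=\prod_{i\in S}\si_i$, and let $\mu_S$ be the product of the $\mu_{ij}$ over all ordered pairs of distinct elements $i,j\in S$.

\begin{thmA}
For arbitrary $(R,\si,t)$ and $\mu$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\rho:R\to\mathcal A_\mu(R,\si,t)$ is injective;
\item for every $S\subseteq[n]$ with $|S|\ge2$,
\begin{equation}\label{eq:main}
\si_S\Big(\prod_{i\in S}t_i\Big)=\mu_S\prod_{i\in S}\si_i(t_i).
\end{equation}
\end{enumerate}
For every $\K\neq0$ and every $\mu$, none of the $2^n-n-1$ relations \eqref{eq:main} follows from the others together with \eqref{eq:ter}. This remains so for commutative $R$ that are finitely generated as $\K$-modules.
\end{thmA}

For $|S|=2$, relation \eqref{eq:main} is \eqref{eq:bin}. For regular data Theorem A reduces to the theorem of Futorny and Hartwig (Corollary \ref{cor:FH}). In general \eqref{eq:ter} is not necessary, and no system of conditions involving a bounded number of indices at a time characterizes consistency in all degrees.

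An inconsistent datum may still define a nonzero algebra, so one also wants to know $\ker\rho$. For regular data, \cite[Theorem 6.1]{FH} computes it after inverting all $\si_g(t_i)$. We need neither regularity nor localization. For $k\in[n]$ and nonempty $S\subseteq[n]\setminus\{k\}$ put
\begin{equation}\label{eq:gamma}
\gamma_{k,S}=\si_S(t_k)\prod_{i\in S}\si_i(t_i)-t_k\prod_{i\in S}\mu_{ik}\mu_{ki}\,\si_k^{-1}\si_i(t_i).
\end{equation}
Let $L$ be the smallest ideal of $R$ which contains the $\gamma_{k,S}$ with $|S|\le2$ and is stable under the maps
\begin{equation}\label{eq:ops}
r\mapsto\si_i(t_ir),\qquad r\mapsto t_i\si_i^{-1}(r)\qquad(i\in[n]).
\end{equation}

\begin{thmB}
Let $(R,\si,t)$ and $\mu$ be arbitrary.
\begin{enumerate}[{\rm (a)}]
\item The ideal $\ker\rho$ is generated by the elements $\Ed(\ell)-\Eu(\ell)$, where $\ell$ runs over the lattice loops in $\Z^n$ based at $0$, and $\Ed(\ell),\Eu(\ell)$ are the explicit monomials in the $\si_g(t_i)$ of Definition \ref{dfn:E}.
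\item We have $L\subseteq\ker\rho\subseteq\sqrt L$. In particular, $\mathcal A_\mu(R,\si,t)\ne0$ if and only if $L\neq R$.
\end{enumerate}
\end{thmB}

The radical in (b) cannot be removed. The generating set in (a) is infinite, and we do not attempt to find a minimal one.

We view the $\si_g(t_i)$ as weights on the edges of $\Z^n$. In degree two this picture is used in \cite{HR15,H16}, and the components $\Omega$ of Section \ref{sec:nontrivial} are modelled on the supports of simple weight modules in \cite{H16}. Evaluating monomials of degree zero amounts to computing the Shapovalov-type form of \cite{MPT}. The new ingredients are a closed formula for this evaluation and a family of division-free identities, indexed by posets, which show that it is well defined.

Section \ref{sec:def} contains the definitions and two examples. In Section \ref{sec:loops} we describe the degree zero component by loops and prove Theorem B(a). Section \ref{sec:cubes} develops the consequences of \eqref{eq:main}. Theorem A is proved in Section \ref{sec:consistency} and Theorem B(b) in Section \ref{sec:nontrivial}.

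\subsection*{Notation and conventions}
Rings are associative and unital, and ideals are two-sided. \emph{Regular} means not a zero-divisor. We write $\sqrt L$ for the intersection of the prime ideals containing $L$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $e_S=\sum_{i\in S}e_i$. For $g\in\Z^n$ we put $\si_g=\prod_i\si_i^{g_i}$. Minima and maxima in $\Z^n$, also written $\wedge$ and $\vee$, are taken coordinatewise.

\section{Definition of TGW algebras and examples}\label{sec:def}

\begin{dfn}[TGW algebra]
A triple $(R,\si,t)$ as in the introduction is a \emph{TGW datum}. Let $C$ be the ring obtained from $R$ by adjoining $X_i,Y_i$ ($i\in[n]$) subject to
\begin{gather}
\label{eq:rel1}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\\
\label{eq:rel2}
X_iY_j=\mu_{ij}Y_jX_i\quad(i\ne j),\qquad X_iY_i=\si_i(t_i),\qquad Y_iX_i=t_i.
\end{gather}
It is $\Z^n$-graded by $\deg R=0$, $\deg X_i=e_i$, $\deg Y_i=-e_i$. The algebra $A=\mathcal A_\mu(R,\si,t)$ is the quotient of $C$ by the largest graded ideal meeting $C_0$ in zero.
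\end{dfn}

Thus $A_0=C_0$, and $\ker\rho$ is the kernel of $R\to C_0$.

\begin{lem}\label{lem:gamma}
The ideal $\ker\rho$ contains every $\gamma_{k,S}$ and is stable under the maps \eqref{eq:ops}. In particular $L\subseteq\ker\rho$.
\end{lem}

\begin{proof}
Stability follows from $X_irY_i=\si_i(t_ir)$ and $Y_irX_i=t_i\si_i^{-1}(r)$. For $S=\{i_1,\dots,i_s\}$ put $x=X_{i_1}\cdots X_{i_s}$ and $y=Y_{i_1}\cdots Y_{i_s}$. By \eqref{eq:rel2}, $xy$ is the image of $w=\xi\prod_{i\in S}\si_i(t_i)$ for some $\xi\in\K^\times$. Hence in $C$
\[
\si_S(t_k)\,w=xY_kX_ky=\Big(\prod_{i\in S}\mu_{ik}\mu_{ki}\Big)Y_k\,xy\,X_k=\Big(\prod_{i\in S}\mu_{ik}\mu_{ki}\Big)t_k\,\si_k^{-1}(w).
\]
Dividing by $\xi$ gives $\gamma_{k,S}\in\ker\rho$.
\end{proof}

The next two examples show that \eqref{eq:bin} and \eqref{eq:ter} do not characterize consistency in general. In both we assume $\K\ne0$.

\begin{example}
Take $n=3$, $\mu_{ij}=1$ and $R=\K[u]\times\K$, with $t_1=t_3=(0,1)$ and $t_2=(u,0)$. Let $\si_2$ be the identity and let $\si_1=\si_3$ send $(f(u),a)$ to $(f(u+1),a)$. Both sides of \eqref{eq:main} vanish if $2\in S$, and both equal $(0,1)$ if $S=\{1,3\}$. So the datum is consistent by Theorem A. But \eqref{eq:ter} fails, since $u(u+2)\ne(u+1)^2$.
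\end{example}

\begin{example}\label{ex:indep}
Fix $n$, $\mu$ and $S_0\subseteq[n]$ with $|S_0|\ge2$. Take variables $z_{i,v}$ for $i\in[n]$ and $v\in(\Z/2)^n$, and put
\[
b_{S,v}=\prod_{i\in S}z_{i,v+e_S-e_i}-\prod_{i\in S}z_{i,v}.
\]
Let $R=\K[z_{i,v}]/I$, where $I$ is generated by all products $z_{i,v}z_{i,v'}$ and all $b_{S,v}$ with $|S|\geq 2$, $S\neq S_0$. Then $R$ is a finitely generated $\K$-module. With $\mu_{ii}=1$, the formulas $\si_j(z_{i,v})=\mu_{ij}z_{i,v+e_j}$ define commuting automorphisms of $R$. Put $t_i=z_{i,e_i}$.

Both sides of \eqref{eq:ter} are zero, and the difference of the two sides of \eqref{eq:main} is $\mu_Sb_{S,0}$. So \eqref{eq:main} holds for $S\ne S_0$. We show that it fails for $S_0$.

For a simple graph $\Gamma$ with vertex set $S_0$, let $m_\Gamma=\prod_{i\in S_0}z_{i,e_{N(i)}}$, where $N(i)$ is the set of neighbours of $i$. Define a $\K$-linear form $\lambda$ on $\K[z_{i,v}]$ by $\lambda(m_\Gamma)=1$ for disconnected $\Gamma$, and $\lambda=0$ on all other monomials. It kills all multiples of $z_{i,v}z_{i,v'}$.

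Let $m$ be a monomial and $S\ne S_0$, and suppose that one of the two terms of $m\,b_{S,v}$ comes from a graph. Then $S\subsetneq S_0$. As no vertex is its own neighbour, $v=e_N$ with $N\subseteq S_0\setminus S$. Therefore $m\,b_{S,v}=m_{\Gamma'}-m_\Gamma$, where every vertex of $S$ has neighbourhood $N$ in $\Gamma$, and $\Gamma'$ arises from $\Gamma$ by adding all edges inside $S$. If $N\ne\emptyset$, the two graphs have the same components. If $N=\emptyset$, both are disconnected. Thus $\lambda(I)=0$.

On the other hand, the two terms of $b_{S_0,0}$ come from the complete graph and the edgeless graph. So $\lambda(b_{S_0,0})=-1$ and $b_{S_0,0}\notin I$.
\end{example}

\section{Lattice loops}\label{sec:loops}

A \emph{weight system} in a commutative ring $Z$ assigns an element $\theta_i(v)\in Z$ to each edge $\{v,v+e_i\}$ of $\Z^n$. A TGW datum determines a weight system in the centre of $R$:
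\begin{equation}\label{eq:theta}
\theta_i(v)=\chi_i(v)\,\si_{v+e_i}(t_i),\qquad \chi_i(v)=\prod_{j\ne i}\mu_{ij}^{-v_j}.
\end{equation}
It satisfies
\begin{equation}\label{eq:shift}
\theta_i(v+g)=\chi_i(g)\,\si_g(\theta_i(v)).
\end{equation}

A \emph{walk} is a sequence $(v_0,\dots,v_m)$ in $\Z^n$ whose steps are \emph{up steps} $+e_i$ or \emph{down steps} $-e_i$. It is a \emph{loop based at $v_0$} if $v_m=v_0$, and it is \emph{trivial} if $m=0$. We use three moves on consecutive vertices:
\begin{alignat*}{2}
&\text{(F)}\qquad&(u+e_i,\,u+e_i+e_j,\,u+e_j)&\longleftrightarrow(u+e_i,\,u,\,u+e_j)\qquad(i\ne j),\\
&\text{(P)}&(u,\,u+e_i,\,u)&\longrightarrow(u),\\
&\text{(V)}&(u+e_i,\,u,\,u+e_i)&\longrightarrow(u+e_i).
\end{alignat*}
A function $f$ on loops \emph{respects} (F) if it is unchanged by (F). It respects (P), or (V), if $f(\ell)=\theta_i(u)f(\ell')$ whenever that move takes $\ell$ to $\ell'$. An \emph{evaluation} is a $Z$-valued function on loops based at $0$ which respects all three moves and equals $1$ on the trivial loop. The set of moves is symmetric under $v\mapsto-v$, which interchanges (P) and (V).

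Reading from left to right, identify a word in the $X_i,Y_i$ with a walk $\ell$ starting at $0$, where $X_i$ is the step $+e_i$ and $Y_i$ is the step $-e_i$. Let $c(\ell)$ be the product of $\chi_i(v)$ over the up steps $v\to v+e_i$ of $\ell$. Write $[\ell]$ for $c(\ell)$ times the word.

\begin{lem}\label{lem:pres}
As a left $R$-module, $C_0$ is generated by the $[\ell]$, for loops $\ell$ based at $0$. Its defining relations say that $\ell\mapsto[\ell]$ respects {\rm(F)}, {\rm(P)} and {\rm(V)}. Consequently, if $J$ is an ideal of $R$ and the image of \eqref{eq:theta} in the centre of $R/J$ admits an evaluation, then $\ker\rho\subseteq J$.
\end{lem}

\begin{proof}
Imposing only \eqref{eq:rel1} gives the free left $R$-module on words. Since the $t_i$ are central, elements of $R$ can be moved past the relators in \eqref{eq:rel2}. So the ideal they generate is spanned over $R$ by the products $a\cdot(\text{relator})\cdot b$, with $a,b$ words. Let $v=\deg a$. As $\chi_i(v-e_j)=\mu_{ij}\chi_i(v)$, these products are, up to units of $\K$,
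\[
[aX_iY_jb]-[aY_jX_ib],\qquad [aX_iY_ib]-\theta_i(v)[ab],\qquad [aY_iX_ib]-\theta_i(v-e_i)[ab].
\]
This proves the first two assertions. An evaluation $f$ then gives an $R$-linear map $C_0\to R/J$, $[\ell]\mapsto f(\ell)$, whose composite with $R\to C_0$ is the projection.
\end{proof}

Call a loop \emph{V-shaped} if all its down steps precede all its up steps.

\begin{lem}\label{lem:reduce}
Every loop can be made V-shaped using {\rm(F)} and {\rm(P)}. Every V-shaped loop can be made trivial using {\rm(F)} and {\rm(V)}.
\end{lem}

\begin{proof}
If an up step is immediately followed by a down step, swap them by (F) or delete them by (P). This reduces the number of pairs consisting of an up step and a later down step, which proves the first claim. In a nontrivial V-shaped loop, move the last down step forward by (F) until it meets the first up step in the same direction, and apply (V). The result is V-shaped and shorter.
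\end{proof}

A \emph{wall of direction $i$} is a pair $H=(i,a)$ with $a\in\Z$. A point $v$ is \emph{above} $H$ if $v_i>a$, and \emph{below} $H$ otherwise. Put $\theta_H(v)=\theta_i(v')$, where $v'$ is $v$ with its $i$th coordinate replaced by $a$.

An \emph{upper $H$-run} of a loop $\ell=(v_0,\dots,v_m)$ is a maximal interval $\al$ of indices whose vertices are above $H$. We write $\min\al$ for the coordinatewise minimum of these vertices. The run is \emph{inner} if it contains neither $0$ nor $m$. Let $O(\ell)$ be the set of walls that are crossed by $\ell$ and have $v_0$ above them. Each $H\in O(\ell)$ has two distinct upper runs $\al'_H\ni0$ and $\al''_H\ni m$.

\begin{dfn}\label{dfn:E}
Let $E_0(\ell)$ be the product of $\theta_H(\min\al)$ over all walls $H$ and all inner upper $H$-runs $\al$. Put
\begin{align*}
E(\ell)&=E_0(\ell)\prod_{H\in O(\ell)}\theta_H(\min\al_H'\wedge\min\al_H''),\\
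\Ed(\ell)&=E_0(\ell)\prod_{H\in O(\ell)}\theta_H(\min\al_H'\vee\min\al_H'').
\end{align*}
Define $\Eu$ in the same way as $\Ed$, interchanging above with below, $\min$ with $\max$, and $\vee$ with $\wedge$.
\end{dfn}

If we read $\ell$ cyclically, then $\al'_H$ and $\al''_H$ merge into one run. So $E(\ell)$ is the product of $\theta_H(\min\al)$ over all crossed walls $H$ and all cyclic upper $H$-runs $\al$. In particular, \emph{$E$ is invariant under cyclic rotation of loops}.

\begin{lem}\label{lem:FP}
For any weight system, $E$ and $\Ed$ respect {\rm(F)} and {\rm(P)}, and $\Eu$ respects {\rm(F)} and {\rm(V)}.
\end{lem}

\begin{proof}
The move (F) replaces $(p,p\vee q,q)$ by $(p,p\wedge q,q)$, where $p=u+e_i$ and $q=u+e_j$. Fix a wall $H$. If $p$ and $q$ are both above $H$, all these points belong to one run, whose minimum is unchanged. If only $p$ is above $H$, its run loses the vertex $p\vee q\ge p$ and gains nothing, and similarly for $q$. If neither is above $H$, none of the points is. So the runs and their minima correspond.

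The move (P) deletes the inner run with the single vertex $u+e_i$ for the wall $(i,u_i)$. This run contributes $\theta_i(u)$. Any other run containing that vertex also contains $u$, so its minimum is unchanged. Neither move changes $O(\ell)$. The claim about $\Eu$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem B(a)]
Let $\ell$ be a V-shaped loop based at $0$. It crosses each wall $H\in O(\ell)$ twice, along edges with lower endpoints $x_H$ and $y_H$, say, and it crosses no other wall. Directly from the definition,
\[
\Ed(\ell)=\prod_{H\in O(\ell)}\theta_H(x_H\vee y_H)=\Eu(\ell).
\]
By Lemmas \ref{lem:pres}, \ref{lem:reduce} and \ref{lem:FP}, we have $[\ell]=\Eu(\ell)=\Ed(\ell)$ in $C_0$. The same lemmas now give $[\ell]=\Ed(\ell)$ for every loop based at $0$, and symmetrically $[\ell]=\Eu(\ell)$. So the ideal $J$ generated by the differences lies in $\ker\rho$. Modulo $J$, the function $\Ed=\Eu$ is an evaluation by Lemma \ref{lem:FP}. Hence $\ker\rho\subseteq J$.
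\end{proof}

\section{Cube relations}\label{sec:cubes}

Let $\theta$ be a weight system in $Z$, and put $\Theta_S(v)=\prod_{i\in S}\theta_i(v)$. The \emph{cube relation} for the cube $\{v+e_T\mid T\subseteq S\}$ is
\begin{equation}\label{eq:cube}
\Theta_S(v)=\prod_{i\in S}\theta_i(v+e_S-e_i).
\end{equation}
It equates the products of the weights at the bottom vertex and at the top vertex. It is vacuous for $|S|\le1$, and we call it \emph{binary} for $|S|=2$. The \emph{star relation} for $(k,S)$ at $v$, where $k\notin S$, is
\begin{equation}\label{eq:star}
\theta_k(v)\,\Theta_S(v)=\theta_k(v+e_S)\,\Theta_S(v+e_k).
\end{equation}
The \emph{ternary relation} at $v$, for distinct $i,j,k$, is
\begin{equation}\label{eq:tern}
\theta_k(v)\,\theta_k(v+e_i+e_j)=\theta_k(v+e_i)\,\theta_k(v+e_j).
\end{equation}

For the weights \eqref{eq:theta}, substitution shows that \eqref{eq:cube} at $v=0$ is equivalent to \eqref{eq:main}, and \eqref{eq:tern} at $v=-e_k$ is equivalent to \eqref{eq:ter}. By \eqref{eq:shift}, each then holds at one $v$ if and only if it holds at all $v$. In the same way,
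\begin{equation}\label{eq:dict}
\si_v(\gamma_{k,S})\text{ is a unit times the difference of the two sides of \eqref{eq:star} at }v-e_k.
\end{equation}

\begin{lem}\label{lem:star}
For any $s\geq1$, the cube relations with $|S|\le s+1$ are together equivalent to the star relations with $|S|\le s$.
\end{lem}

\begin{proof}
Given \eqref{eq:cube} for $S$ at $v+e_k$, relation \eqref{eq:star} is the same as \eqref{eq:cube} for $S\cup\{k\}$ at $v$. Now use induction on $|S|$.
\end{proof}

\begin{lem}\label{lem:regular}
Suppose that the binary relation holds on every $2$-face of the cube $Q=\{v+e_T\mid T\subseteq S\}$.
\begin{enumerate}[{\rm (a)}]
\item If $Z$ is a domain and one side of \eqref{eq:cube} is nonzero, then all edges of $Q$ have nonzero weight.
\item Suppose that all edges of $Q$ have regular weight. On each $3$-face, the star relation for $(k,\{i,j\})$ is equivalent to the ternary relation for $i,j,k$. If these hold on all $3$-faces, then \eqref{eq:cube} holds.
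\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that the edges of $Q$ going up from a vertex $u$ have nonzero weight. The relation $\theta_i(u)\theta_j(u)=\theta_i(u+e_j)\theta_j(u+e_i)$ shows that the same holds at each vertex $u+e_j$ of $Q$. This settles the case $\Theta_S(v)\ne0$ by induction. The other case is symmetric.

(b) In the total ring of fractions put $\tau_{ij}(u)=\theta_i(u+e_j)/\theta_i(u)$, so that $\tau_{ij}(u)\tau_{ji}(u)=1$. The star relation at $u$ reads $\tau_{ki}(u)\tau_{kj}(u+e_i)\tau_{ik}(u)\tau_{jk}(u)=1$. This says $\tau_{kj}(u+e_i)=\tau_{kj}(u)$, which is \eqref{eq:tern}. If these all hold, each $\tau_{ij}$ is constant on $Q$. The ratio of the two sides of \eqref{eq:cube} is then $\prod_{i\ne j\in S}\tau_{ij}(v)=1$.
\end{proof}

\emph{For the rest of this section we assume all cube relations}, and hence all star relations. No cancellation will be used.

A \emph{coloured poset} is a finite poset $P$ with a map $p\mapsto i(p)\in[n]$ such that elements of the same colour are comparable (compare the heaps of \cite{V}). Subsets carry the induced order. For $D\subseteq P$ put $\deg D=\sum_{p\in D}e_{i(p)}$, and define
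\[
\Phi_v(P)=\prod_{p\in P}\theta_{i(p)}(v+\deg P_{<p}).
\]
Write $P^z$ for the set of elements of $P$ incomparable with $z$.

\begin{lem}\label{lem:transport}
Let $P$ be a coloured poset and $v\in\Z^n$.
\begin{enumerate}[{\rm (a)}]
\item If no colour in $S$ occurs in $P$, then
$\Theta_S(v)\,\Phi_v(P)=\Theta_S(v+\deg P)\,\Phi_{v+e_S}(P)$.
\item If $z\in P$ is minimal and has colour $k$, then
$\Phi_v(P)=\theta_k(v+\deg P^z)\,\Phi_{v+e_k}(P\setminus z)$.
\item If $P$ and $Q$ have no common colour, then
$\Phi_v(P)\,\Phi_v(Q)=\Phi_{v+\deg Q}(P)\,\Phi_{v+\deg P}(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) together by induction on $|P|$, for all $S$ and $v$. The empty poset is trivial. Let $z$ be minimal of colour $k$, and put $D=P^z$ and $d=\deg D$. Then $D$ is an order ideal in which the colour $k$ does not occur. Let $U$ be the product of the factors of $\Phi_v(P)$ indexed by the elements $p>z$. Then
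\begin{equation}\label{eq:split}
\Phi_v(P)=\theta_k(v)\,\Phi_v(D)\,U,\qquad \Phi_{v+e_k}(P\setminus z)=\Phi_{v+e_k}(D)\,U.
\end{equation}
So (b) for $P$ follows from (a) for $D$ and $\{k\}$. To prove (a), write $s=e_S$ and compute:
\begin{alignat*}{2}
\Theta_S(v)\Phi_v(P)
&=\Theta_{S\cup\{k\}}(v)\,\Phi_v(D)\,U &\quad&\text{by \eqref{eq:split}}\\
&=\theta_k(v+d)\,\Theta_S(v+d)\,\Phi_{v+e_k+s}(D)\,U &&\text{by (a) for $D$, $S\cup\{k\}$}\\
&=\theta_k(v+d+s)\,\Theta_S(v+d+e_k)\,\Phi_{v+e_k+s}(D)\,U &&\text{by \eqref{eq:star}}\\
&=\theta_k(v+d+s)\,\Theta_S(v+e_k)\,\Phi_{v+e_k}(D)\,U &&\text{by (a) for $D$, $S$}\\
&=\theta_k(v+d+s)\,\Theta_S(v+e_k)\,\Phi_{v+e_k}(P\setminus z) &&\text{by \eqref{eq:split}}\\
&=\theta_k(v+d+s)\,\Theta_S(v+\deg P)\,\Phi_{v+e_k+s}(P\setminus z) &&\text{by (a) for $P\setminus z$, $S$}\\
&=\Theta_S(v+\deg P)\,\Phi_{v+s}(P) &&\text{by (b) at $v+s$.}
\end{alignat*}

For (c) we again use induction on $|P|$, with $z,k,d$ as above. Apply (b) to the disjoint union $P\sqcup Q$, and then the induction hypothesis:
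\begin{align*}
\Phi_v(P)\Phi_v(Q)&=\theta_k(v+d+\deg Q)\,\Phi_{v+e_k}(P\setminus z)\,\Phi_{v+e_k}(Q)\\
&=\theta_k(v+d+\deg Q)\,\Phi_{v+e_k+\deg Q}(P\setminus z)\,\Phi_{v+\deg P}(Q).
\end{align*}
By (b), the first two factors multiply to $\Phi_{v+\deg Q}(P)$.
\end{proof}

\begin{lem}\label{lem:delete}
Let $G$ be the largest element of colour $i$ in a coloured poset $P$, and put $P'=P\setminus G$. Let $D_1,D_2$ be order ideals of $P'$ with $D_1\cap D_2=P_{<G}$ and $D_1\cup D_2=P'\setminus P_{>G}$. Then, for all $b\in\Z^n$,
\[
\theta_i(b+\deg D_1)\,\theta_i(b+\deg D_2)\,\Phi_b(P')=\theta_i(b+\deg P')\,\Phi_b(P).
\]
\end{lem}

\begin{proof}
We use induction on $|P_{<G}|$. Suppose that $z<G$ is minimal in $P$, of colour $k$. Then $z\in D_1\cap D_2$ and $P^z=(P')^z$. By Lemma \ref{lem:transport}(b), the claim is $\theta_k(b+\deg P^z)$ times the corresponding claim for $P\setminus z$, $D_1\setminus z$, $D_2\setminus z$ and $b+e_k$.

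So assume $P_{<G}=\emptyset$. Then the colour $i$ does not occur in $P'$, and $D=P^G$ is the disjoint union of $D_1$ and $D_2$. Write $d_r=\deg D_r$ and $d=d_1+d_2$. By parts (b) and (a) of Lemma \ref{lem:transport},
\[
\theta_i(b+\deg P')\,\Phi_b(P)=\theta_i(b+d)\,\theta_i(b+\deg P')\,\Phi_{b+e_i}(P')=\theta_i(b+d)\,\theta_i(b)\,\Phi_b(P').
\]
Since $D$ is an order ideal of $P'$, the product $\Phi_b(D)$ is a factor of $\Phi_b(P')$. It therefore suffices to show that
\[
\theta_i(b+d_1)\,\theta_i(b+d_2)\,\Phi_b(D)=\theta_i(b+d)\,\theta_i(b)\,\Phi_b(D).
\]
As $D_1$ and $D_2$ are disjoint order ideals, no element of one is comparable with an element of the other. So they have no common colour, and Lemma \ref{lem:transport}(c) gives $\Phi_v(D)=\Phi_{v+d_2}(D_1)\Phi_{v+d_1}(D_2)$ for every $v$. Using Lemma \ref{lem:transport}(a) three times, we obtain
\begin{align*}
\theta_i(b+d_1)\theta_i(b+d_2)\Phi_b(D)
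&=\theta_i(b+d_2)\Phi_{b+d_2}(D_1)\cdot\theta_i(b+d_1)\Phi_{b+d_1}(D_2)\\
&=\theta_i(b+d)^2\,\Phi_{b+e_i+d_2}(D_1)\,\Phi_{b+e_i+d_1}(D_2)\\
&=\theta_i(b+d)^2\,\Phi_{b+e_i}(D)=\theta_i(b+d)\,\theta_i(b)\,\Phi_b(D).\qedhere
\end{align*}
\end{proof}

\section{$\mu$-Consistency}\label{sec:consistency}

\begin{thm}\label{thm:eval}
If a weight system satisfies all cube relations, then $E$ is an evaluation.
\end{thm}

\begin{proof}
By Lemma \ref{lem:FP}, only (V) needs to be checked. We proceed in three steps.

(1) \emph{Reduction.} Since $E$ is invariant under rotation, it suffices to prove
\begin{equation}\label{eq:goal}
E(\ell^+)=\theta_i(v-e_i)\,E(\ell),
\end{equation}
where $\ell$ is a loop based at $v$, and $\ell^+$ is $\ell$ followed by $v\to v-e_i\to v$. A move (F) or (P) on $\ell$ is also a move on $\ell^+$, with the same factor. By Lemmas \ref{lem:reduce} and \ref{lem:FP} we may therefore assume that $\ell$ is V-shaped. Let $b$ be its lowest vertex, and regard its two halves as increasing paths from $b$ to $v$.

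(2) \emph{The poset of $\ell$.} Let $P$ be the set of walls separating $b$ from $v$, coloured by direction. Declare $H'<H$ if both paths cross $H'$ before $H$. Walls of the same direction are crossed in their natural order, so $P$ is a coloured poset. Let $x_H,y_H$ be the lower endpoints of the edges along which the two paths cross $H$. Then $x_H\wedge y_H=b+\deg P_{<H}$. There is one cyclic upper run for each $H\in P$, so
\[
E(\ell)=\prod_{H\in P}\theta_H(x_H\wedge y_H)=\Phi_b(P).
\]

(3) \emph{Computation of $E(\ell^+)$.} Let $G=(i,v_i-1)$ be the wall between $v-e_i$ and $v$. The point $v-e_i$ is above every $H\in P\setminus G$. Such an $H$ therefore contributes $\theta_H\big(x_H\wedge y_H\wedge(v-e_i)\big)$ to $E(\ell^+)$.

Suppose first that $b_i=v_i$, so that the colour $i$ does not occur in $P$. Then $x_H\wedge y_H\wedge(v-e_i)=b-e_i+\deg P_{<H}$. The wall $G$ has one cyclic upper run, consisting of all of $\ell$, with minimum $b$. Hence $E(\ell^+)=\theta_i(b-e_i)\Phi_{b-e_i}(P)$, and \eqref{eq:goal} is Lemma \ref{lem:transport}(a).

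Suppose next that $b_i<v_i$. Then $G$ is the largest element of colour $i$ in $P$, and for $H\neq G$ we have $x_H\wedge y_H\wedge(v-e_i)=b+\deg(P_{<H}\setminus G)$. The wall $G$ has two cyclic upper runs, with minima $x_G+e_i$ and $y_G+e_i$. Hence
\[
E(\ell^+)=\theta_i(x_G)\,\theta_i(y_G)\,\Phi_b(P\setminus G).
\]
Let $D_1$ and $D_2$ be the sets of walls crossed before $G$ by the first and the second path. They satisfy the hypotheses of Lemma \ref{lem:delete}. Moreover $x_G=b+\deg D_1$, $y_G=b+\deg D_2$ and $v-e_i=b+\deg(P\setminus G)$. So that lemma gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\rho$ is injective, then all $\gamma_{k,S}$ vanish by Lemma \ref{lem:gamma}. By \eqref{eq:dict} the weights \eqref{eq:theta} satisfy all star relations. By Lemma \ref{lem:star} they satisfy all cube relations, which gives \eqref{eq:main}.

Conversely, \eqref{eq:main} implies all cube relations. Then $E$ is an evaluation by Theorem \ref{thm:eval}, and Lemma \ref{lem:pres} with $J=0$ gives $\ker\rho=0$.

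The independence assertion was proved in Example \ref{ex:indep}.
\end{proof}

\begin{cor}[{\cite[Theorem A]{FH}}]\label{cor:FH}
If all $t_i$ are regular, then the datum is $\mu$-consistent if and only if \eqref{eq:bin} and \eqref{eq:ter} hold.
\end{cor}

\begin{proof}
Combine Theorem A with Lemmas \ref{lem:star} and \ref{lem:regular}(b).
\end{proof}

The next statement removes the regularity hypotheses from \cite[Corollary 6.2]{FH} and, for consistent data, from \cite[Lemma 5.1]{FH}.

\begin{cor}
Let $(R,\si,t)$ be $\mu$-consistent.
\begin{enumerate}[{\rm (a)}]
\item Let $(R',\si',t')$ be a TGW datum and $\varphi:R\to R'$ a $\K$-algebra map with $\varphi\si_i=\si'_i\varphi$ and $\varphi(t_i)=t_i'$ for all $i$. Then $(R',\si',t')$ is $\mu$-consistent. In particular, consistency passes to the quotient by any $\Z^n$-invariant ideal.
\item If $a,b$ are words in the $X_i,Y_i$ of degrees $g$ and $-g$, then $ab=\si_g(ba)$ in $A_0=R$.
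\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply $\varphi$ to \eqref{eq:main}. For (b), let $\ell$ and $\ell'$ be the loops of $ba$ and $ab$. Then $ba=c(\ell)^{-1}E(\ell)$ and $ab=c(\ell')^{-1}E(\ell')$, and $\ell'$ is a rotation of the translate $\ell+g$. Let $m_i$ be the number of letters $X_i$ in $ab$, which is also the number of factors of direction $i$ in $E(\ell)$. Put $\kappa=\prod_i\chi_i(g)^{m_i}$. Then $c(\ell')=\kappa\,c(\ell)$, and $E(\ell')=\kappa\,\si_g(E(\ell))$ by \eqref{eq:shift}.
\end{proof}

\section{Nontriviality}\label{sec:nontrivial}

Modulo a prime ideal, the consistency relations are only needed on the part of the lattice that is joined to the origin by edges of nonzero weight. This is the idea behind Theorem B(b).

\begin{proof}[Proof of Theorem B(b)]
By Lemma \ref{lem:gamma}, $L\subseteq\ker\rho$. Let $\fp\supseteq L$ be a prime ideal. We must show that $\ker\rho\subseteq\fp$. The centre $Z$ of $R/\fp$ is a domain, and we regard \eqref{eq:theta} as a weight system in $Z$. Let $\Omega\subseteq\Z^n$ be the set of points that can be reached from $0$ along edges of nonzero weight.

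(1) \emph{If $v\in\Omega$ and $|S|\le2$, then the star relation for $(k,S)$ holds at $v-e_k$.}
For a walk $w$ from $0$ to $v$, let $\theta(w)\in R$ be the product of the weights of its steps. Then $\theta(w)\si_v(r)\in L$ for all $r\in L$. Indeed, by \eqref{eq:shift}, this element is obtained from $r$, up to a unit, by applying one of the maps \eqref{eq:ops} for each step of $w$, starting with the last. Choose $w$ with $\theta(w)\notin\fp$, and take $r=\gamma_{k,S}$. Then $\si_v(\gamma_{k,S})\in\fp$, and \eqref{eq:dict} gives the claim.

(2) Define a weight system $\theta'$ in $Z$ which agrees with $\theta$ on edges having an endpoint in $\Omega$ and is zero on all other edges. An edge of nonzero $\theta'$-weight has both endpoints in $\Omega$. \emph{We claim that $\theta'$ satisfies all cube relations.}

Consider first a square with bottom vertex $u$ and directions $i,k$. If neither $u+e_i$ nor $u+e_k$ lies in $\Omega$, then $\theta'$ vanishes on all four edges. Otherwise the binary relation holds for $\theta$, by (1). If its two sides are zero, they are also zero for $\theta'$. If not, the whole square lies in $\Omega$, and $\theta'=\theta$ on it. So $\theta'$ satisfies all binary relations.

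For a larger cube, we may assume that one side of \eqref{eq:cube} for $\theta'$ is nonzero. By Lemma \ref{lem:regular}(a), all edges of the cube have nonzero $\theta'$-weight. So the cube lies in $\Omega$, and $\theta'=\theta$ on it. Now (1) and Lemma \ref{lem:regular}(b) give \eqref{eq:cube}.

(3) By Theorem \ref{thm:eval}, $\theta'$ has an evaluation $E'$. \emph{We claim that $E'$ is also an evaluation for $\theta$.}

Let $\theta'(\ell)$ be the product of the $\theta'$-weights of the steps of $\ell$. It is unchanged by (F), because of the binary relations, and it loses the factor $\theta'_i(u)^2$ under (P) or (V). Lemma \ref{lem:reduce} therefore gives $E'(\ell)^2=\theta'(\ell)$. Consequently a loop based at $0$ with $E'(\ell)\ne0$ lies in $\Omega$.

Now let (P) or (V) take $\ell$ to $\ell'$, so that $E'(\ell)=\theta'_i(u)E'(\ell')$. The deleted edge has an endpoint on $\ell'$. Thus either $E'(\ell')=0$ or $\theta'_i(u)=\theta_i(u)$. In both cases $E'(\ell)=\theta_i(u)E'(\ell')$, as claimed.

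Lemma \ref{lem:pres} now gives $\ker\rho\subseteq\fp$, so $\ker\rho\subseteq\sqrt L$. Finally, $A=0$ exactly when $\ker\rho=R$, and $\sqrt L=R$ exactly when $L=R$.
\end{proof}

\begin{cor}
Suppose that \eqref{eq:main} holds for $|S|\le3$, or that \eqref{eq:bin} and \eqref{eq:ter} hold. Then $\ker\rho$ lies in the prime radical of $R$. In particular $A\ne0$ if $R\ne0$. If $R$ is semiprime, then $\mu$-consistency is equivalent to \eqref{eq:main} for $|S|\le3$.
\end{cor}

\begin{proof}
In the first case $L=0$, by Lemma \ref{lem:star} and \eqref{eq:dict}, and Theorem B(b) applies. In the second case Lemma \ref{lem:regular} shows that all cube relations hold modulo every prime ideal $\fp$. So $\ker\rho\subseteq\fp$, by Theorem \ref{thm:eval} and Lemma \ref{lem:pres}. The last assertion follows from the first case and Theorem A.
\end{proof}

Example \ref{ex:indep} with $|S_0|\ge4$ has $L=0$ and $\ker\rho\ne0$, so the radical in Theorem B(b) is needed. Our last example shows that the theorem gives new information even for regular data.

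\begin{example}
Let $R=\mathbb C[u]$, $n=2$, $\mu_{12}=\mu_{21}=1$, $\si_1(u)=\si_2(u)=u+1$ and $t_1=t_2=u(u-1)$. Then $\gamma_{1,\{2\}}=\gamma_{2,\{1\}}=4u^3$, and the ideal $(u)$ is stable under \eqref{eq:ops}. So $(u^3)\subseteq\ker\rho\subseteq(u)$. The datum is inconsistent and $\ker\rho$ is not $\Z^2$-invariant, but $A\ne0$. Here $\ker\rho$ becomes the unit ideal once the $t_i$ are inverted, so \cite[Theorem 6.1]{FH} does not detect that $A$ is nonzero.
\end{example}

\end{document}
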